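\documentclass[aps,pre,onecolumn,notitlepage]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\avg}[1]{\left\langle #1\right\rangle}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\Sp}{\Sigma^{\perp}}
\newcommand{\sm}{\setminus}
\newcommand{\sd}{\triangle}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{A shared-pair law for the nonlinear response of sparse item combinations to three-body couplings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that, for combinations of rare items, the response of a pairwise maximum-entropy model to added three-body couplings is governed by shared item pairs, and we obtain it in closed form. Shida and Ozaki recently observed this organization in perfume data and approximated it by linear response. We treat the full regularized refit. The only small parameter is the frequency $\eps$ of the items that receive couplings, so the couplings and the mean number of items per product need not be small. The effective response between two triplets is bounded by the product of the frequencies of the items in their union. For triplets sharing a pair, it reduces to a covariance conditioned on that pair. When each item enters a bounded number of selected triplets, our formula gives the nonlinear change of every other triplet probability with an error smaller by a factor $\eps$ than the scale of the change. Linear response can fail at leading order, and even predict the wrong sign, when selected triplets share a pair. We also prove that the logarithmic deviation of a triplet from the pairwise model equals its own three-body coupling up to $O(\eps)$. In this regime, shared-pair concentration of large systematic deviations is therefore a property of the couplings themselves. All results are analytical, with bounds uniform in the number of items.
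\end{abstract}
\maketitle

\section{Introduction}
Recipes, shopping baskets, and perfumes are short lists drawn from large vocabularies, and their co-occurrence statistics have been studied in several fields~\cite{Ahn,Mampaey,Kawase}. Pairwise maximum-entropy models provide a standard reference for such discrete data~\cite{Schneidman,Stephens}. When the reference fails, one can add a few higher-order constraints and fit the model again, as has been done for neural populations~\cite{Ganmor} and for itemsets~\cite{Mampaey}. Each added constraint then alters predictions throughout the system.

Shida and Ozaki~\cite{SO} recently examined this effect for 50 items in 1,979 perfumes. They found that the triplets deviating most from the pairwise model cluster on common item pairs. Adding couplings for 50 triplets lowered the squared residuals by 12.53\% for triplets sharing a pair with a selected one, against 2.15\% for those sharing one item. They also derived a linear-response formula whose correlation with the refit was 0.850. Its coefficients were, on average, about ten times larger for two shared items than for one.

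These findings are numerical, and the usual expansions do not cover them. Small-correlation expansions~\cite{Sessak} assume weak dependence. The low-rate expansion of Roudi and co-workers~\cite{Roudi1,Roudi2} allows strong couplings, but its relative error for triplet probabilities is of the order of the mean number of active items, which is 5.9 for the perfumes. Rigorous inversions of correlation functions likewise impose smallness conditions on the density or on integrated correlations~\cite{Koralov,Frommer}. Adaptive cluster expansions exploit the locality of the inverse susceptibility for numerical inference~\cite{Cocco}. In liquid theory, three-body forces are absorbed perturbatively into an effective pair potential~\cite{Rushbrooke,Ram}.

Three questions therefore remain. The first is whether clustered deviations reflect clustered couplings or only the propagation of scattered ones. The second is what determines the dependence of the response on overlap. The third is why linear response works at all, since the triplets are selected for large deviations and their couplings need not be small.

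Here we answer these questions when individual items are rare and the mean item count is bounded. We first show that deviations from the pairwise model are local. We then derive the overlap hierarchy and its shared-pair coefficient. Our main result, Theorem~\ref{th:main}, solves the nonlinear refit to leading order in the item frequency and to all orders in the couplings. It also identifies the two terms that linear response omits. Proofs are given in the appendices.

\section{Sparse combination data}
A product is a subset $X$ of $N$ items, with size $K=|X|$ and indicators $x_i$. For a set $A$, let $\psi_A=\prod_{i\in A}x_i$. Given a distribution $P$ with average $\avg{\cdot}$, we write
\begin{equation}
 t_A=\avg{\psi_A},\qquad p_i=\avg{x_i}>0,\qquad p^A=\prod_{i\in A}p_i .
\end{equation}
Empty products equal one. We call $P$ \emph{sparse} if, for constants $\Lambda,b\ge1$,
\begin{equation}
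 \sum_i p_i\le\Lambda,\qquad
 P(X)\le b^{|X|}p^X\ \text{ for all }X,\qquad
 P(X)\ge p^X/b\ \text{ for }|X|\le3 .
 \label{eq:sparse}
\end{equation}
Higher-order couplings are placed on a nonempty family $S$ of item sets, which are triplets unless stated otherwise. We assume that
\begin{equation}
 \text{each item lies in at most $D$ members of $S$},\qquad
 p_i\le\eps\ \text{ for }i\in\textstyle\bigcup S,\qquad N\eps^2\le\Lambda .
 \label{eq:S}
\end{equation}
The basic example has all $p_i$ of order $1/N$. Frequencies may also be very uneven, items outside $\bigcup S$ may be common, and $|S|$ may be proportional to $N$.

Throughout, $C$ and the constants in $O(\cdot)$ depend only on $\Lambda$, $b$, $D$, and the bounds $L$ and $q$ introduced below. ``Small $\eps$'' means $\eps\le\eps_0$, where $\eps_0>0$ has the same dependence. In particular, no constant depends on $N$, $|S|$, or the regularization coefficients.

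For orientation, the 50 perfume items of Ref.~\cite{SO} have mean frequency $\bar p=11\,712/(50\times1979)=0.118$, and 32 of them have frequencies below 0.1.

\section{Pairwise model and the locality of its deviations}
\subsection{Pairwise model with strong couplings}
The pairwise model $M_2$ is
\begin{equation}
 P(X)=Z_2^{-1}\exp\Bigl[\sum_i h_ix_i+\sum_{i<j}J_{ij}x_ix_j\Bigr].
\end{equation}
As in Ref.~\cite{SO}, it is fitted by maximizing the average log-likelihood minus $(\gamma_J/2)\sum_{i<j}J_{ij}^2$, where $\gamma_J\ge0$. It is sparse whenever
\begin{equation}
 \sum_i e^{h_i}\le\lambda,\qquad J_{ij}\ge-J_0,\qquad
 \sum_{\{i,j\}\subset X}J_{ij}\le J_0|X|\ \text{ for all }X ,
 \label{eq:stable}
\end{equation}
with $\Lambda$ and $b$ depending only on $\lambda$ and $J_0$ (Appendix~\ref{app:A}). The last inequality is the usual stability condition~\cite{Ruelle}, and $\lambda$ and $J_0$ may be arbitrarily large. For example, $J_{ij}=-\mathbf w_i\cdot\mathbf w_j$ with bounded vectors $\mathbf w_i$ is allowed. All pairs may thus have couplings of order one, with both signs present.

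\subsection{Deviations in three-item probabilities}
We first ask what the deviations from $M_2$ reveal about the underlying couplings.

\begin{theorem}\label{th:local}
Let the true distribution $P_*$ be proportional to a pairwise model times $\exp[\sum_{\alpha\in S}\kappa_\alpha\psi_\alpha]$, where $3\le|\alpha|\le q$ and $|\kappa_\alpha|\le L$. Suppose that $P_*$ and $S$ satisfy Eqs.~\eqref{eq:sparse} and \eqref{eq:S} with small $\eps$. Let $M_2$ be the pairwise model with the same one- and two-body probabilities as $P_*$. Then every triplet $\beta$ satisfies
\begin{equation}
 \log\frac{t^*_\beta}{t^{M_2}_\beta}=\kappa_\beta+O(\eps),
 \label{eq:local}
\end{equation}
where $\kappa_\beta=0$ for $\beta\notin S$. The error is $O(\eps^2)$ if $\beta$ shares at most one item with every member of $S$.
\end{theorem}

The error in Eq.~\eqref{eq:local} is set by a single item frequency, whereas that of the low-rate expansion is set by the sum of all frequencies. Suppose that the nonzero three-body couplings satisfy $|\kappa_\beta|\ge2\tau$ for a fixed $\tau>0$. Once $C\eps<\tau$, the triplets whose log-ratio exceeds $\tau$ in magnitude are exactly the coupled ones, and the signs agree. Any measure of shared-pair concentration then takes the same value on the deviating triplets as on the couplings. Neither propagation through $J_{ij}$ nor the four-body and higher couplings in $S$ can add to it. This statement concerns probabilities, so sampling noise still calls for controls such as those of Ref.~\cite{SO}.

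\section{Shared-pair structure of the effective response}
From now on, $P$ is the fitted pairwise model. Let $\cL$ be the family of sets with at most two items, including the empty set. For $A,B\in\cL$, put $G_{AB}=t_{A\cup B}$. Let $\Gamma$ be diagonal, with $\Gamma_A=\gamma_J$ on pairs and $\Gamma_A=0$ otherwise, and let $H=(G+\Gamma)^{-1}$. For a triplet $\beta$ and an item set $Z$, define
\begin{equation}
 \Sp_{\beta Z}=t_{\beta\cup Z}-\sum_{A,B\in\cL}t_{\beta\cup A}H_{AB}\,t_{B\cup Z}.
 \label{eq:Sigma}
\end{equation}
Eliminating the empty-set row first converts moments into covariances. When $Z$ is a triplet, Eq.~\eqref{eq:Sigma} is therefore the effective response coefficient of Ref.~\cite{SO}.

\begin{theorem}\label{th:overlap}
Let $P$ be sparse, $\beta$ a triplet, and $|Z|\le6$. Put $I=\beta\cap Z$ and $\eta=\sum_{i\in I}p_i$. Let $H^I$ be the inverse of the principal submatrix of $G+\Gamma$ on $\cL_I=\{A\in\cL:A\supseteq I\}$. Then
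\begin{align}
 |\Sp_{\beta Z}|&\le C\,p^{\beta\cup Z},\label{eq:hier}\\
 \Sp_{\beta Z}&=t_{\beta\cup Z}-\sum_{A,B\in\cL_I}t_{\beta\cup A}H^I_{AB}\,t_{B\cup Z}+O(\eta\,p^{\beta\cup Z}).\label{eq:reduce}
\end{align}
\end{theorem}

Only the lower-order statistics that contain all shared items contribute at leading order. If $Z\supseteq\beta$, the sum in Eq.~\eqref{eq:reduce} is empty. For $\alpha=\{i,j,k\}$ and $\beta=\{i,j,l\}$ it has one term, which gives the shared-pair law
\begin{equation}
 \Sp_{\beta\alpha}=t_{ijkl}-\frac{t_{ijk}\,t_{ijl}}{t_{ij}+\gamma_J}
 +O\bigl((p_i+p_j)\,p_ip_jp_kp_l\bigr).
 \label{eq:pairlaw}
\end{equation}
For $\gamma_J=0$, the leading term equals $t_{ij}\operatorname{Cov}(x_k,x_l\mid x_i=x_j=1)$. Raising the probability of $\{i,j,k\}$ thus raises that of $\{i,j,l\}$ when $k$ and $l$ tend to accompany each other in products containing the pair. It lowers it when they substitute for each other.

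When all frequencies are of order $p$, Eq.~\eqref{eq:hier} gives the orders $p^4$, $p^5$, and $p^6$ for two, one, and zero shared items. These exponents are optimal. Take $\gamma_J=0$, and let $J_{14}=J_{25}=J_{36}\neq0$ be fixed and all other couplings vanish. For a triplet $\beta$ with one item in each of the three independent blocks, $\prod_{i\in\beta}(x_i-p_i)$ differs from $\psi_\beta$ by lower-order terms and is orthogonal to every $\psi_A$ with $A\in\cL$. Hence $\Sp_{\beta,\{1,2,3\}}$ is a product of three covariances. For $\beta=\{1,2,6\}$, $\{1,5,6\}$, and $\{4,5,6\}$, it has exactly the three orders above.

The mean absolute coefficients reported in Ref.~\cite{SO} are $7.33\times10^{-5}$, $7.35\times10^{-6}$, and $1.85\times10^{-6}$, which span a factor of 40. Divided by $\bar p^4$, $\bar p^5$, and $\bar p^6$, they become 0.37, 0.32, and 0.67. This is only an order-of-magnitude comparison, because the selected items need not have average frequencies.

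\section{Three-body couplings and nonlinear response}
\subsection{Closed form for the refitted model}
The three-body model $M_3$ adds $\sum_{\alpha\in S}\kappa_\alpha\psi_\alpha$ to the exponent and $(\gamma_\kappa/2)\sum_\alpha\kappa_\alpha^2$ to the penalty, with $\gamma_\kappa\ge0$. All parameters are then refitted. Let $\hat t_\alpha$ be the observed frequency of $\alpha\in S$, let $r_\alpha=\hat t_\alpha-t_\alpha$, and let $\delta t_\beta=t_\beta^{M_3}-t_\beta$. We assume that $\hat t_\alpha\le Lt_\alpha$ with $L\ge1$, and that $\hat t_\alpha>0$ if $\gamma_\kappa=0$. The set $S$ may be chosen from the data in any way consistent with Eq.~\eqref{eq:S}.

Define $f_\alpha>-1$ as the unique solution of the scalar equation
\begin{equation}
 t_\alpha f_\alpha+\gamma_\kappa\log(1+f_\alpha)=r_\alpha ,
 \label{eq:f}
\end{equation}
and put $f_\alpha=0$ for $\alpha\notin S$. For a triplet $\beta$, group the selected triplets by their part outside $\beta$, and define a response scale:
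\begin{equation}
 S_{\beta,Y}=\{\alpha\in S:\alpha\sm\beta=Y\},\qquad
 V_\beta=\sum_{\alpha\in S}p^{\alpha\cup\beta}.
\end{equation}
Each group has at most three members.

\begin{theorem}\label{th:main}
Assume Eqs.~\eqref{eq:sparse} and \eqref{eq:S} with small $\eps$. The refitted model exists and is unique, and $e^{\kappa_\alpha}-1=f_\alpha+O(\eps)$. For every triplet $\beta\notin S$,
\begin{equation}
 \delta t_\beta=\sum_{\alpha\in S}f_\alpha\Sp_{\beta\alpha}+\mathcal N_\beta+O(\eps V_\beta),\qquad
 \mathcal N_\beta=\sum_Y\sum_{\substack{S'\subseteq S_{\beta,Y}\\|S'|\ge2}}
 \Bigl(\prod_{\alpha\in S'}f_\alpha\Bigr)\Sp_{\beta,\,\bigcup S'} .
 \label{eq:main}
\end{equation}
In particular, $|\delta t_\beta|\le CV_\beta$. With $\pi$ running over the three pairs in $\beta$,
\begin{equation}
 \delta t_\beta=\sum_{l\notin\beta}\Biggl\{t_{\beta\cup l}\Bigl[\prod_{\pi\subset\beta}(1+f_{\pi\cup l})-1\Bigr]
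 -t_\beta\sum_{\pi\subset\beta}\frac{f_{\pi\cup l}\,t_{\pi\cup l}}{t_\pi+\gamma_J}\Biggr\}+O(\eps^2t_\beta).
 \label{eq:closed}
\end{equation}
\end{theorem}

Equation~\eqref{eq:closed} requires no refit and no matrix inversion. Its inputs are the selected residuals and pairwise-model probabilities of at most four items. The first term reweights the products that contain $\beta$ and a fourth item $l$. The second accounts for the compensating change of the three pair couplings in $\beta$. It is a discrete, regularized counterpart of the effective pair potential of Refs.~\cite{Rushbrooke,Ram}, which is also built from the three-body Mayer function $e^\kappa-1$.

The theorem also locates the response. Following Ref.~\cite{SO}, let $\ell(\beta)=\max_{\alpha\in S}|\alpha\cap\beta|$. Let $\Delta_n$ be the sum of $(\delta t_\beta)^2/[t_\beta(1-t_\beta)]$ over the triplets with $\ell(\beta)=n$. Then (Appendix~\ref{app:D})
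\begin{equation}
 \Delta_2\le C\eps\sum_{\alpha\in S}t_\alpha,\qquad
 \Delta_1+\Delta_0\le C\eps^2\sum_{\alpha\in S}t_\alpha .
 \label{eq:energy}
\end{equation}
For a sample of $N_{\rm p}$ products, the root sum of squared standardized residuals in class $n$ can change by at most $(N_{\rm p}\Delta_n)^{1/2}$, by the triangle inequality.

For example, take one selected triplet with fixed $f_\alpha\ne0$, $\gamma_J=0$, and all $p_i$ of order $1/N$. Suppose that the conditional covariance in Eq.~\eqref{eq:pairlaw} has its natural order $N^{-2}$ for a fixed fraction of the items $l$. Each such $l$ contributes order $N^{-5}$ to $\Delta_2$, so the first bound in Eq.~\eqref{eq:energy} is attained. The triplets sharing a pair with $\alpha$ form a fraction $O(N^{-2})$ of the unselected triplets, yet they carry all but a fraction $O(1/N)$ of the squared response.

\subsection{Validity and failure of linear response}
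The prediction of Ref.~\cite{SO} is $\delta t^{\rm LR}_\beta=\Sp_{\beta S}(\Sp_{SS}+\gamma_\kappa)^{-1}r_S$. Put $g_\alpha=r_\alpha/(t_\alpha+\gamma_\kappa)$. Under the assumptions of Theorem~\ref{th:main}, its error is (Appendix~\ref{app:D})
\begin{equation}
 \delta t_\beta-\delta t^{\rm LR}_\beta=\sum_{\alpha\in S}(f_\alpha-g_\alpha)\Sp_{\beta\alpha}+\mathcal N_\beta+O(\eps V_\beta),\qquad
 f_\alpha-g_\alpha=\frac{\gamma_\kappa[f_\alpha-\log(1+f_\alpha)]}{t_\alpha+\gamma_\kappa}\ge0 .
 \label{eq:LR}
\end{equation}
Two members of one group $S_{\beta,Y}$ always share a pair. If $\gamma_\kappa=0$ and no two selected triplets share a pair, both corrections therefore vanish. Linear response is then correct to leading order even for couplings of order one. The reason is the identity $e^{\kappa\psi_\alpha}=1+(e^\kappa-1)\psi_\alpha$, which makes the reweighting by one triplet exactly linear in its Mayer function.

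Neither condition can be dropped. With $\gamma_\kappa$ comparable to $t_\alpha$, linear response understates the effect of a positive deviation and overstates that of a negative one by a factor that does not tend to one. The triplet Leather, Pepper, and Saffron has predicted count 6.04 and observed count zero~\cite{SO}. For the illustrative value $N_{\rm p}\gamma_\kappa=1$, Eq.~\eqref{eq:f} gives $f_\alpha\approx-0.76$, whereas $g_\alpha\approx-0.86$.

The term $\mathcal N_\beta$ can reverse the sign of the response. Let $\gamma_J=\gamma_\kappa=0$ and $p_i=\eps=1/N$. Let $J_{24}$ be the only nonzero coupling, chosen so that $t_{24}=\frac34\eps^2$. Select $\{1,2,3\}$ and $\{1,2,4\}$, each observed at twice its predicted frequency, so that $f=g=1$ for both. For $\beta=\{1,3,4\}$, only $l=2$ contributes to Eq.~\eqref{eq:closed}, and $t_{1234}=\frac34\eps^4$. Hence
\begin{equation}
 \delta t_\beta=\bigl(\tfrac94-1-\tfrac34\bigr)\eps^4+O(\eps^5)=\tfrac12\eps^4+O(\eps^5),\qquad
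 \delta t_\beta^{\rm LR}=-\tfrac14\eps^4+O(\eps^5),
\end{equation}
since $\mathcal N_\beta=\frac34\eps^4+O(\eps^5)$. The shared-pair clustering reported for the perfumes is thus the arrangement in which this correction arises.

\subsection{Many couplings on one pair}
Equation~\eqref{eq:S} limits the number of selected triplets on each pair. The opposite extreme, in which one pair is coupled to all other items, can also be solved.

\begin{theorem}\label{th:hub}
Let $P$ be sparse, and let $\pi=\{i,j\}$ satisfy $p_i,p_j\le\eps$, with $N\eps^2\le\Lambda$ and small $\eps$. Add given couplings $|\kappa_{\pi\cup l}|\le L$ for all $l\notin\pi$, and refit the lower-order parameters. Put $\Phi=\exp[\sum_{l\notin\pi}\kappa_{\pi\cup l}x_l]$, and let $\nu$ solve $e^\nu\avg{\psi_\pi\Phi}+\gamma_J\nu=t_\pi$. The new probability of a triplet $\beta$ is
\begin{equation}
 e^\nu\avg{\psi_\beta\Phi}+O(\eps t_\beta)\quad(\beta\supset\pi),\qquad
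 t_\beta+O(\eps t_\beta)\quad(\beta\not\supset\pi).
\end{equation}
\end{theorem}

For $\gamma_J=0$, the first expression is $t_\pi$ times the frequency of the third item in the model conditioned on $\pi$, with its fields shifted by $\kappa_{\pi\cup l}$. Relative changes of order one remain confined to the triplets containing the pair.

\section{Discussion and conclusions}
We have derived the shared-pair organization of the response for all sparse pairwise models. It follows from the rarity of items, because each item that two triplets do not share costs one factor of its frequency. The main point of the proof is that this counting survives the readjustment of all $N(N+1)/2$ lower-order parameters, even when the pairwise couplings are strong and dense.

These results extend those of Ref.~\cite{SO} in three ways. The observed overlap hierarchy becomes a bound with optimal exponents and an explicit leading coefficient. The linear approximation is replaced by a nonlinear formula with a proven error bound, valid also where linear response has the wrong sign. Finally, large deviations from the pairwise model are identified with individual three-body couplings.

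The theory is asymptotic. Our constants are not optimized and grow rapidly with $\Lambda$ and $b$, so they do not certify a numerical accuracy for the 50 perfume items, the most common of which has frequency 0.46. We have not analyzed those data or run simulations. How much Eq.~\eqref{eq:main} changes the correlation of 0.850 on that dataset therefore remains to be measured. Equation~\eqref{eq:main} is the appropriate form for such a test, since it keeps the exact coefficients $\Sp$. The case of many pairs that each carry an extensive number of couplings also remains open.

In summary, a three-body coupling among rare items acts on other triplets mainly through the pairs it contains. To leading order, its effect follows from conditional probabilities of the pairwise model and one scalar equation per selected triplet.

\appendix
\section{Elementary bounds}\label{app:A}
Under Eq.~\eqref{eq:stable}, we have $1\le Z_2\le Z_*:=\exp(\lambda e^{J_0})$ and $e^{h_i}/Z_*\le p_i\le e^{h_i+J_0}Z_*$. Thus $P(X)\le(e^{J_0}Z_*)^{|X|}p^X$ for all $X$, and $P(X)\ge e^{-6J_0}Z_*^{-4}p^X$ for $|X|\le3$. Also $\sum_ip_i\le\lambda e^{J_0}Z_*$. This gives Eq.~\eqref{eq:sparse}.

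We use three estimates repeatedly. The first is
\begin{equation}
 \sum_{B}p^{B\sm A}p^{Z\sm B}\le2^{|A\sd Z|}e^\Lambda\,p^{Z\sm A},
 \label{eq:conv}
\end{equation}
where $B$ runs over all item sets and $\sd$ is the symmetric difference. The sum factorizes over items. The factor is $2p_i$ for $i\in Z\sm A$, it is $2$ for $i\in A\sm Z$, and it is $1+p_i$ otherwise. If $B$ must omit a given $i\in A\cap Z$, that factor becomes $p_i$, so the bound gains a factor $p_i$.

For a nonnegative measure $Q$, write $Q[F]=\sum_XQ(X)F(X)$. We call $Q$ \emph{regular} if, for a constant $c$, it satisfies $Q(X)\le c^{1+|X|}p^X$ for all $X$ and $Q(X)\ge p^X/c$ for $|X|\le2$. A sparse $P$ is regular. Summing over $X\supseteq A$ gives the second estimate,
\begin{equation}
 Q[d^K\psi_A]\le c\,(cd)^{|A|}e^{cd\Lambda}\,p^A\qquad(d\ge1).
 \label{eq:mom}
\end{equation}
In particular, $t_A\le Cp^A$ for sets of bounded size. Moreover, $t_A\ge p^A/b$ for $|A|\le3$.

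Third, under Eq.~\eqref{eq:S} with all $|\alpha|\ge3$,
\begin{equation}
 \sum_{\alpha\in S}p^\alpha\le D\Lambda\eps^2,\qquad
 \sum_{\alpha\in S,\ \alpha\not\subseteq A}p^{\alpha\sm A}\le D|A|\eps+D\Lambda\eps^2 .
 \label{eq:deg}
\end{equation}
The first inequality follows from $p^\alpha\le\eps^2\sum_{i\in\alpha}p_i$. For the second, at most $D|A|$ members of $S$ meet $A$, and each contributes at most $\eps$. If the sum is restricted to $|\alpha\cap A|\le1$, each contributes at most $\eps^2$, and the bound becomes $D(|A|+\Lambda)\eps^2$.

\section{Inverse moment matrix and effective response}\label{app:B}
\begin{lemma}\label{lem:inv}
Let $Q$ be regular, $G^Q_{AB}=Q[\psi_{A\cup B}]$ for $A,B\in\cL$, and $\Gamma\ge0$ diagonal. Every principal submatrix of $G^Q+\Gamma$ is invertible. The $(A,B)$ entry of its inverse is at most $C/p^{A\cap B}$ in absolute value, where $C$ depends only on $c$ and $\Lambda$.
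\end{lemma}
\begin{proof}
For a vector $(u_A)_{A\in\cL}$, let $u(X)=\sum_Au_A\psi_A(X)$. M\"obius inversion gives $u_A=\sum_{X\subseteq A}(-1)^{|A\sm X|}u(X)$, a sum of at most four terms. Hence
\[
 \sum_{A\in\cL}p^Au_A^2\le4e^\Lambda\sum_{X\in\cL}p^Xu(X)^2\le4ce^\Lambda\,u^{\mathsf T}G^Qu .
\]
Let $M$ be the chosen submatrix with its entries divided by $(p^Ap^B)^{1/2}$. Its eigenvalues are at least $\mu=(4ce^\Lambda)^{-1}$. By Eq.~\eqref{eq:mom}, $|M_{AB}|\le C_1(p^{A\sd B})^{1/2}$ for $A\ne B$.

We now apply the conjugation method of Combes and Thomas~\cite{CT}. Fix indices $A_0,B_0$ and a number $\delta\in(0,1]$. Let $T=\{i\in A_0\sd B_0:p_i<\delta^2\}$, which has at most four elements. For $i\in T$, put $\sigma_i=\delta/\sqrt{p_i}$ and $a_i=1$. For $i\notin T$, put $\sigma_i=1$ and $a_i=p_i$. Let $w$ be diagonal with $w_A=\sigma^{A\sd B_0}$, and write $wMw^{-1}=M+E$.

The entry $E_{AB}=M_{AB}(w_A/w_B-1)$ vanishes unless $A\sd B$ meets $T$, and $|w_A/w_B-1|\le\sigma^{A\sd B}$. Therefore $|E_{AB}|\le C_1\delta\,(a^{A\sd B})^{1/2}$. This symmetric majorant satisfies
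\[
 \sum_B(a^{A\sd B})^{1/2}(a^B)^{1/2}=(a^A)^{1/2}\sum_Ba^{B\sm A}\le4e^{\Lambda+4}(a^A)^{1/2}.
\]
The Schur test gives $\|E\|\le4C_1e^{\Lambda+4}\delta$. Choose $\delta$ so that this is at most $\mu/2$. Then $\|wM^{-1}w^{-1}\|\le2/\mu$. Since $w_{B_0}=1$ and $w_{A_0}\ge\delta^4(p^{A_0\sd B_0})^{-1/2}$, we obtain
\[
 |(M^{-1})_{A_0B_0}|\le2\mu^{-1}\delta^{-4}(p^{A_0\sd B_0})^{1/2}.
\]
Dividing by $(p^{A_0}p^{B_0})^{1/2}$ proves the claim.
\end{proof}

Together with Eq.~\eqref{eq:conv}, the lemma shows that any such inverse $H'$ obeys
\begin{equation}
 |y_B|\le p^{B\cup Z}\ \text{ for all }B\quad\Longrightarrow\quad|(H'y)_A|\le Cp^{Z\sm A}\ \text{ for all }A,
 \label{eq:Hy}
\end{equation}
for sets $Z$ of bounded size. Define the linear functional
\[
 \cR_\beta[F]=\avg{\psi_\beta F}-\sum_{A,B\in\cL}t_{\beta\cup A}H_{AB}\avg{\psi_BF},
\]
so that $\Sp_{\beta Z}=\cR_\beta[\psi_Z]$. Applying Eqs.~\eqref{eq:mom}, \eqref{eq:Hy}, and \eqref{eq:conv} in turn gives
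\begin{equation}
 |F|\le C^{1+K}\sum_Zc_Z\psi_Z\quad\Longrightarrow\quad|\cR_\beta[F]|\le C'\sum_Zc_Z\,p^{\beta\cup Z},
 \label{eq:R}
\end{equation}
for any coefficients $c_Z\ge0$ on sets of bounded size.

\begin{proof}[Proof of Theorem~\ref{th:overlap}]
Equation~\eqref{eq:hier} is a case of Eq.~\eqref{eq:R}. Next put $y_B=t_{B\cup Z}$ and $v=Hy$, so that $|v_B|\le Cp^{Z\sm B}$. Let $A\supseteq I$ with $|A|\le3$. Every $B\in\cL\sm\cL_I$ omits some $i\in I\subseteq A\cap Z$. The remark after Eq.~\eqref{eq:conv} then gives
\begin{equation}
 \sum_{B\in\cL\sm\cL_I}t_{A\cup B}|v_B|\le C\eta\,p^{A\cup Z}.
 \label{eq:off}
\end{equation}
Consider the rows $A\in\cL_I$ of $(G+\Gamma)v=y$, and move the terms with $B\notin\cL_I$ to the right. Equations~\eqref{eq:off} and \eqref{eq:Hy} yield $v_A=(H^Iy)_A+O(\eta p^{Z\sm A})$ on $\cL_I$. Insert this in $\Sp_{\beta Z}=t_{\beta\cup Z}-\sum_Bt_{\beta\cup B}v_B$. The resulting errors on $\cL_I$ sum to $O(\eta p^{\beta\cup Z})$ by Eq.~\eqref{eq:conv}. The terms outside $\cL_I$ obey the same bound, by Eq.~\eqref{eq:off} with $A=\beta$.
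\end{proof}

\section{Refitting at given higher-order couplings}\label{app:C}
Suppose that $P$ is multiplied by a weight $W\ge0$. Write the refitted distribution as $PWe^u$, where $u(X)=\sum_{A\in\cL}u_A\psi_A(X)$ contains the changes of the normalization, fields, and pair couplings. Subtracting the stationarity conditions of $P$ from those of the refit gives
\begin{equation}
 \avg{\psi_A(We^u-1)}+\Gamma_Au_A=0\qquad(A\in\cL).
 \label{eq:refit}
\end{equation}

\begin{lemma}\label{lem:fix}
Let $Q$ be regular. Let $\omega_A>0$ and $\Omega=\sum_{A\in\cL}\omega_A\psi_A$ satisfy
\begin{equation}
 \sum_{B\in\cL}p^{B\sm A}\omega_B\le c\,\omega_A\quad(A\in\cL),\qquad
 \Omega\le c\min\{\eps(1+K)^2,\,1+K\}.
 \label{eq:env}
\end{equation}
Suppose that $|y_A|\le c\,p^A\omega_A$. For $\eps$ small in terms of $c$ and $\Lambda$, the equations $Q[\psi_A(e^u-1)]+\Gamma_Au_A=-y_A$ have a unique solution. It satisfies $|u_A|\le C\omega_A$ and
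\begin{equation}
 |e^u-1|\le\eps C^{1+K},\qquad|e^u-1-u|\le\eps C^{1+K}\Omega .
 \label{eq:exp}
\end{equation}
\end{lemma}
\begin{proof}
The equations read $u=-(G^Q+\Gamma)^{-1}[y+n(u)]$, where $n_A(u)=Q[\psi_A(e^u-1-u)]$. On the box $|u_A|\le R\omega_A$, we have $|u(X)|\le R\Omega(X)$. The inequalities $|e^u-1|\le|u|e^{|u|}$ and $|e^u-1-u|\le u^2e^{|u|}$, with the two bounds on $\Omega$, give Eq.~\eqref{eq:exp} with a constant depending on $R$. By Eqs.~\eqref{eq:mom} and \eqref{eq:env}, $|n_A(u)|\le C_R\,\eps\,p^A\omega_A$.

Lemma~\ref{lem:inv} and Eq.~\eqref{eq:env} now bound the right-hand side of the fixed-point equation by $C_0(1+C_R\eps)\omega_A$, where $C_0$ does not depend on $R$. For $R=2C_0$ and $\eps\le1/C_R$, the box is mapped continuously into itself. Brouwer's theorem gives a solution. It is unique because it is a critical point of the strictly convex function $Q[e^u-u]+\frac12u^{\mathsf T}\Gamma u+y^{\mathsf T}u$.
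\end{proof}

\begin{lemma}\label{lem:given}
Let $P$ be any sparse distribution. Let $S$ satisfy Eq.~\eqref{eq:S} with $3\le|\alpha|\le q$ and small $\eps$. Let $W=\prod_{\alpha\in S}(1+\varphi_\alpha\psi_\alpha)$, where $-1\le\varphi_\alpha\le C$ and $\varphi=0$ outside $S$. Then Eq.~\eqref{eq:refit} has a unique solution, continuous in $\varphi$. For every triplet $\beta$, the new probability $t'_\beta=\avg{\psi_\beta We^u}$ satisfies
\begin{align}
 t'_\beta&=(1+\varphi_\beta)\,s_\beta(\varphi),\qquad s_\beta(\varphi)=t_\beta[1+O(\eps)],\label{eq:self}\\
 t'_\beta-t_\beta&=\sum_Y\sum_{\emptyset\ne S'\subseteq S_{\beta,Y}}\Bigl(\prod_{\alpha\in S'}\varphi_\alpha\Bigr)\Sp_{\beta,\,\bigcup S'}+O(\eps V_\beta),\label{eq:given}
\end{align}
with $s_\beta$ continuous. Moreover, $|t'_\beta-t_\beta|\le CV_\beta$.
\end{lemma}
\begin{proof}
A configuration contains at most $DK$ members of $S$, and none if $K\le2$. Thus $Q=PW$ is regular, and $|W-1|\le C^{1+K}\sum_\alpha\psi_\alpha$. Put $y_A=\avg{\psi_A(W-1)}$ and $\omega_A=\sum_\alpha p^{\alpha\sm A}$. Then $|y_A|\le Cp^A\omega_A$ by Eq.~\eqref{eq:mom}, and the first part of Eq.~\eqref{eq:env} follows from Eq.~\eqref{eq:conv}. Sorting the sets $A\subseteq X$ by $I=A\cap\alpha$ gives
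\[
 \Omega(X)\le\sum_{\alpha\in S}\ \sum_{I\subseteq\alpha\cap X,\ |I|\le2}p^{\alpha\sm I}(1+K)^{2-|I|}\le C[\eps K+\eps^2(1+K)^2].
\]
Here we used Eq.~\eqref{eq:deg} for $I=\emptyset$, and the fact that at most $DK$ members of $S$ meet $X$ for $I\neq\emptyset$. Since $\eps^2K\le\eps^2N\le\Lambda$, the second part of Eq.~\eqref{eq:env} holds. Lemma~\ref{lem:fix} therefore solves Eq.~\eqref{eq:refit}. The Jacobian in $u$ is positive definite, so the implicit function theorem gives continuity in $\varphi$.

Equation~\eqref{eq:self} holds with $s_\beta=\langle\psi_\beta e^u\prod_{\alpha\ne\beta}(1+\varphi_\alpha\psi_\alpha)\rangle$. Indeed, Eqs.~\eqref{eq:exp}, \eqref{eq:mom}, and \eqref{eq:deg} give $|s_\beta-t_\beta|\le Cp^\beta(\eps+\sum_{\alpha\ne\beta}p^{\alpha\sm\beta})\le C'\eps t_\beta$.

Next write $We^u-1=(W-1)+u+\xi$, where $\xi=(W-1)(e^u-1)+(e^u-1-u)$. Equation~\eqref{eq:refit} becomes $[(G+\Gamma)u]_A=-\avg{\psi_A(W-1+\xi)}$. This yields the exact identity
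\begin{equation}
 t'_\beta-t_\beta=\cR_\beta[W-1]+\cR_\beta[\xi].
\end{equation}
By Eq.~\eqref{eq:exp}, $|\xi|\le\eps C^{1+K}(\sum_\alpha\psi_\alpha+\Omega)$. Equations~\eqref{eq:R} and \eqref{eq:conv} then give $|\cR_\beta[\xi]|\le C\eps V_\beta$ and $|\cR_\beta[W-1]|\le CV_\beta$.

Finally, let $W_Y$ be the product of the factors of $W$ with $\alpha\in S_{\beta,Y}$. The function $F=W-1-\sum_Y(W_Y-1)$ is bounded by $C^{1+K}$, and it vanishes unless $X$ contains members of two different groups. Two such members can be ordered so that $\alpha'\not\subseteq\alpha\cup\beta$. By Eqs.~\eqref{eq:R} and \eqref{eq:deg},
\[
 |\cR_\beta[F]|\le C\sum_{\alpha\in S}p^{\alpha\cup\beta}\sum_{\alpha'\in S,\ \alpha'\not\subseteq\alpha\cup\beta}p^{\alpha'\sm(\alpha\cup\beta)}\le C'\eps V_\beta .
\]
Expanding each $W_Y-1$ proves Eq.~\eqref{eq:given}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:local}]
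Apply Lemma~\ref{lem:given} with $P=P_*$, $\Gamma=0$, and $\varphi_\alpha=e^{-\kappa_\alpha}-1$. The distribution $P_*We^u$ is pairwise and has the one- and two-body probabilities of $P_*$, so it is $M_2$. Equation~\eqref{eq:self} gives Eq.~\eqref{eq:local}. If all overlaps with $\beta$ are at most one, then $|t^{M_2}_\beta-t^*_\beta|\le CV_\beta\le C'\eps^2t^*_\beta$, by the remark after Eq.~\eqref{eq:deg}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:hub}]
We have $P(\pi)\le\avg{\psi_\pi\Phi}\le Cp^\pi$. The number $\nu$ lies between $0$ and $\log(t_\pi/\avg{\psi_\pi\Phi})$, so $|\nu|\le C$. Put $W=1+\psi_\pi(e^\nu\Phi-1)$, which includes a shift of $J_{ij}$ by $\nu$. Then $Q=PW$ is regular. The remaining parameter change $u$ solves the equations of Lemma~\ref{lem:fix} with
\[
 y_A=\avg{\psi_A(W-1)}+\gamma_J\nu\,\mathbf 1[A=\pi].
\]
The definition of $\nu$ gives $y_\pi=0$, and Eq.~\eqref{eq:mom} gives $|y_A|\le Cp^{A\cup\pi}$ for $A\ne\pi$.

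Take $\omega_\pi=\eps$ and $\omega_A=p^{\pi\sm A}$ otherwise, so that $\omega_B\le\min\{\eps,p^{\pi\sm B}\}$ for all $B\in\cL$. The first part of Eq.~\eqref{eq:env} follows from Eq.~\eqref{eq:conv}, with $Z=\emptyset$ if $A=\pi$ and $Z=\pi$ otherwise. The second follows from $\Omega\le\eps+2\eps(1+K)+\eps^2(1+K)^2$ and $N\eps^2\le\Lambda$. By Eq.~\eqref{eq:exp}, the new probability is $\avg{\psi_\beta W}+O(\eps p^\beta)$. The first term equals $e^\nu\avg{\psi_\beta\Phi}$ if $\beta\supset\pi$. Otherwise it equals $t_\beta+O(p^{\beta\cup\pi})=t_\beta+O(\eps p^\beta)$.
\end{proof}

\section{Fitted three-body couplings and linear response}\label{app:D}
\begin{proof}[Proof of Theorem~\ref{th:main}]
Put $\varphi_\alpha=e^{\kappa_\alpha}-1$. By Eq.~\eqref{eq:self}, the stationarity condition for $\kappa_\alpha$ is
\[
 s_\alpha(\varphi)(1+\varphi_\alpha)+\gamma_\kappa\log(1+\varphi_\alpha)=\hat t_\alpha .
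\]
For $s\ge t_\alpha/2$, let $\zeta_\alpha(s)$ be the unique positive solution of $s\zeta+\gamma_\kappa\log\zeta=\hat t_\alpha$. If $\zeta>1$, then $\zeta\le\hat t_\alpha/s$. Hence $0<\zeta_\alpha\le2L$, and $|d\zeta_\alpha/ds|\le\zeta_\alpha/s\le4L/t_\alpha$.

For small $\eps$, the map $\varphi\mapsto(\zeta_\alpha(s_\alpha(\varphi))-1)_{\alpha\in S}$ therefore sends $[-1,2L]^S$ continuously into $(-1,2L]^S$. By Brouwer's theorem it has a fixed point. Together with the solution of Eq.~\eqref{eq:refit}, this is a finite stationary point of the strictly concave penalized log-likelihood, and hence its unique maximizer. Since $\zeta_\alpha(t_\alpha)=1+f_\alpha$ and $|s_\alpha-t_\alpha|\le C\eps t_\alpha$, we have $|\varphi_\alpha-f_\alpha|\le C\eps$.

Each group in Eq.~\eqref{eq:given} contributes at most seven terms, whose coefficients $\Sp$ are $O(p^{\beta\cup Y})$ by Eq.~\eqref{eq:hier}. Replacing $\varphi$ by $f$ thus costs $O(\eps V_\beta)$, which proves Eq.~\eqref{eq:main}.

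For $\beta\notin S$, Eq.~\eqref{eq:deg} gives $V_\beta\le C\eps p^\beta$, and the groups with $|Y|\ge2$ contribute $O(\eps^2p^\beta)$ in total. Now let $Y=\{l\}$. For a single member $\pi\cup l$, use Eq.~\eqref{eq:pairlaw}. For $|S'|\ge2$, we have $\bigcup S'=\beta\cup l$, so all items of $\beta$ have frequency at most $\eps$. Equation~\eqref{eq:reduce} then gives $\Sp_{\beta,\beta\cup l}=t_{\beta\cup l}+O(\eps p^{\beta\cup l})$. Summing over $S'$ and $l$ proves Eq.~\eqref{eq:closed}.
\end{proof}

To prove Eq.~\eqref{eq:energy}, note that $1-t_\beta\ge P(\emptyset)\ge1/b$. Each summand of $\Delta_n$ is therefore at most $CV_\beta^2/p^\beta$. By Eq.~\eqref{eq:deg} and the remark following it, $V_\beta/p^\beta\le C\eps$ if $\ell(\beta)=2$, and $V_\beta/p^\beta\le C\eps^2$ if $\ell(\beta)\le1$. The claim follows because Eq.~\eqref{eq:conv} gives $\sum_\beta V_\beta\le8e^\Lambda\sum_{\alpha\in S}p^\alpha\le C\sum_{\alpha\in S}t_\alpha$.

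To prove Eq.~\eqref{eq:LR}, use Theorem~\ref{th:overlap} and Eq.~\eqref{eq:deg} to obtain
\[
 \Sp_{\alpha\alpha}=t_\alpha[1+O(\eps)],\qquad\sum_{\alpha'\in S,\ \alpha'\ne\alpha}|\Sp_{\alpha\alpha'}|\le C\eps t_\alpha .
\]
Divide row $\alpha$ of $(\Sp_{SS}+\gamma_\kappa)\kappa^{\rm LR}=r_S$ by $t_\alpha+\gamma_\kappa$. The result is $(1+E)\kappa^{\rm LR}=g$, where the absolute row sums of $E$ are $O(\eps)$ and $|g_\alpha|\le L$. A Neumann series gives $\kappa^{\rm LR}_\alpha=g_\alpha+O(\eps)$ uniformly in $\alpha$. By Eq.~\eqref{eq:hier}, $\delta t^{\rm LR}_\beta=\sum_\alpha g_\alpha\Sp_{\beta\alpha}+O(\eps V_\beta)$. Subtracting this from Eq.~\eqref{eq:main} gives the first part of Eq.~\eqref{eq:LR}. The second part is a rearrangement of Eq.~\eqref{eq:f}.

\end{document}
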